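\documentclass[12pt]{iopart}

\newtheorem{result}{Result}

\begin{document}

\title[Subdiffusive random walk with an arbitrary thin membrane]{Subdiffusive random walk in a system with an arbitrary thin membrane. All Green's functions and the exact method of images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a continuous time random walk in two media separated by a thin membrane whose mechanism is left unspecified. The membrane may trap the particle, count its attempts to cross, or have hidden states. We find a necessary and sufficient condition for a function to be the Green's function of such a system in the continuum limit. The condition decides which boundary conditions with memory can come from a random walk. For subdiffusion it is strictly stronger than non--negativity and normalization of the Green's function. For membranes which forget the particle after releasing it we list all the limits explicitly.

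We also prove an exact method of images for every membrane which obeys detailed balance and shares one waiting time distribution with the medium on both sides. The membrane is replaced by a half--line of point and gradient sources, whose density is square integrable and does not depend on the waiting time distribution. This proves, for all times and for this whole class of systems, a hypothesis put forward by Koszto{\l}owicz (arXiv:1505.05199). Detailed balance cannot be omitted. Finally, we determine how much trapping the original two--term image can tolerate.
\end{abstract}

\maketitle

\section{Introduction\label{sec1}}

Molecules moving in gels, tissues or porous materials often meet a membrane which is much thinner than the distance they travel. Away from the membrane their motion is commonly modelled by a {\it continuous time random walk} (CTRW). For heavy--tailed waiting times the mean square displacement grows as $t^\alpha$, $0<\alpha<1$, and the probability density obeys \cite{mk}
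\begin{equation}\label{sub}
\frac{\partial P}{\partial t}=D_\alpha\frac{\partial^{1-\alpha}}{\partial t^{1-\alpha}}\frac{\partial^2P}{\partial x^2}\;,
\end{equation}
with the Riemann--Liouville derivative. The membrane enters only through boundary conditions, and one would like to know which conditions can occur.

Koszto{\l}owicz \cite{tk,src} derived them from two lattice models, in which a particle that fails to cross is either stopped or reflected. In both models the flux is continuous and, for a particle starting on the left of a membrane placed at the origin,
\begin{equation}\label{bc}
P(0^-,t)=\lambda_1P(0^+,t)+\lambda_2\frac{\partial^\vartheta P(0^+,t)}{\partial t^\vartheta}\;,
\end{equation}
with $\vartheta=\alpha/2$. In \cite{src} the long time Green's functions were reproduced by replacing the membrane with the image source
\begin{equation}\label{two}
P_C=\kappa_0P_0+\kappa_GP_G\;,
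\end{equation}
where $P_0$ is the Green's function without the membrane and $P_G=|\partial_xP_0|$. This generalized method of images was checked for one model of slow subdiffusion and conjectured for other subdiffusion models.

The stopping model was later solved for two different media and general waiting times \cite{k17,k19}. For normal diffusion its limits are the snapping out and the skew Brownian motion \cite{lejay,efs,hs}; related limit theorems are reviewed in \cite{pil}, and the Markovian Brownian motions on two half--lines are classified in \cite{efm}. Membranes with memory have been studied one mechanism at a time: long sojourns \cite{kd,col,bd}, dependence on the number of encounters \cite{br1,br2}, and stochastic gating \cite{br3}. Boundary conditions with arbitrary memory kernels were tested against the Chapman--Kolmogorov equation in \cite{k20}, and a necessary condition for them to come from a one--site membrane was given in \cite{kd}. To our knowledge, no criterion is known which tells whether given kernels come from any membrane at all, and no general method of images is known for membranes with internal structure.

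This paper has three aims. The first is to characterize the Green's functions of all thin membranes (Result \ref{r1}). The second is to list those which arise when the membrane keeps no record of earlier visits (Result \ref{r2}); the equivalence of the two models of \cite{src} is a special case. The third is to prove a method of images which is exact at all times and is the same for all waiting time distributions (Result \ref{r3}), and to find its limitations.

Section \ref{sec2} describes the model and solves it on the lattice. Arbitrary membranes are treated in Section \ref{sec3} and renewal membranes in Section \ref{sec4}. Section \ref{sec5} is devoted to the method of images and Section \ref{sec6} to a discussion. Three longer calculations are given in the Appendix.

\section{The method\label{sec2}}

We write $\hat f(s)$, $s>0$, for the Laplace transform of a function or a measure, and $*$ for convolution in time. A function is {\it completely monotone} (CM) if it is the transform of a non--negative measure on $[0,\infty)$. A {\it Bernstein function} is a non--negative function with a CM derivative. We use the following standard facts \cite{ssv,feller}.
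\begin{itemize}
\item Both classes are closed under sums and finite pointwise limits, and products of CM functions are CM.
\item A pointwise bounded sequence in either class has a pointwise convergent subsequence. Convergence of transforms implies vague convergence of the measures.
\item If $a\not\equiv0$ is a Bernstein function, then so is $\sqrt a$, the functions $1/a$ and ${\rm e}^{-xa}$, $x>0$, are CM, and $\min(1,s)\leq a(s)/a(1)\leq\max(1,s)$.
\end{itemize}

The sides of the membrane are labelled $j=1$ (left) and $j=2$ (right). The sites are $(j,m)$, $m=1,2,\ldots$, and from now on $x=\epsilon m$ is the {\it distance} from the membrane. On side $j$ the particle waits for independent positive times with distribution $\omega_j$, which depends on $\epsilon$, and then jumps to $m\pm1$ with probability $1/2$. We assume only that the limit
\begin{equation}\label{k}
k_j^2(s)=\lim_{\epsilon\to0}\frac{2[1-\hat\omega_j(s)]}{\epsilon^2}
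\end{equation}
exists and is finite, with $k_j(0^+)=0$ and $k_j(\infty)=\infty$. Then $k_j^2$ and $k_j$ are Bernstein functions. Every Bernstein function $k^2$ with these end values occurs, for example for $\hat\omega=1/(1+\epsilon^2k^2/2)$. Normal diffusion has $k^2=s/D$ and Eq. (\ref{sub}) has $k^2=s^\alpha/D_\alpha$. The choice $k^2\propto\int_0^1s^bb^{r-2}db$, $r>1$, gives the logarithmic spreading considered in \cite{src}.

Without the membrane the Green's function is
\begin{equation}\label{p0}
\hat P_0(x,s)=\frac{k}{2s}{\rm e}^{-k|x|}\;,\qquad P_0(x,t)=\left\langle\frac{{\rm e}^{-x^2/4\tau_t}}{\sqrt{4\pi\tau_t}}\right\rangle\;.
\end{equation}
Here the operational time $\tau_t$ is the inverse of the strictly increasing L\'evy process with Laplace exponent $k^2$ \cite{ms}. It is continuous, and the transform of its distribution with respect to $t$ is $(k^2/s){\rm e}^{-\tau k^2}d\tau$. Hence, for $x>0$, the functions $P_0$ and $P_G=-\partial_xP_0$ are continuous in $t$, vanish at $t=0$, and satisfy
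\begin{equation}\label{bounds}
0\leq P_0\leq C/x\;,\qquad 0\leq P_G\leq C/x^2\;,\qquad \hat P_G=k\hat P_0\;,
\end{equation}
where $C$ is a numerical constant.

A jump to $m=0$ is called an {\it entry}. After an entry the membrane holds the particle for some time, possibly zero or infinite, and then releases it at $(1,1)$ or $(2,1)$. We impose two requirements.
\begin{enumerate}
\item After a release the particle starts a fresh walk, independent of the past, which lasts until the next entry.
\item The evolution after the first entry depends on the earlier trajectory only through the side from which the particle came.
\end{enumerate}
The second requirement makes the boundary conditions independent of the starting distance and invariant under time shifts. Apart from this, the holding time and the side of release may depend in any way on $\epsilon$, on hidden variables, and on everything that has happened since the first entry.

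Let $N_{ij}(dt)$ be the mean number of releases into side $j$ during $dt$, where $t$ is counted from a first entry made from side $i$. Throughout, the first index is the starting side. The time of first passage from $m$ to $m-1$ has the transform
\begin{equation}\label{eta}
\eta_j=\frac{1-\sqrt{1-\hat\omega_j^2}}{\hat\omega_j}\;,\qquad \frac{1-\eta_j}{\epsilon}\longrightarrow k_j\;.
\end{equation}
The free lattice Green's function \cite{src} can be written as $(1-\eta)\eta^{|m-m_0|}/[s(1+\eta)]$. Subtracting its mirror image gives the function for an absorbing wall at $m=0$, which for $m_0=1$ equals $(1-\eta)^2\eta^{m-1}/s$. We split the trajectories at the last release and obtain
\begin{eqnarray}\label{lat}
\hat P^\epsilon_{ij}(m,s;m_0)&=&\delta_{ij}\frac{1-\eta_i}{s(1+\eta_i)}\left(\eta_i^{|m-m_0|}-\eta_i^{m+m_0}\right)\nonumber\\
&&+\eta_i^{m_0}\hat N_{ij}\frac{(1-\eta_j)^2}{s}\eta_j^{m-1}\;.
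\end{eqnarray}
Put $U^\epsilon=\epsilon N$, and let $\epsilon m\to x>0$ and $\epsilon m_0\to x_0>0$. By Eq. (\ref{eta}), $\hat P^\epsilon/\epsilon$ converges exactly when $\hat U^\epsilon$ converges to some $\hat U$, and the limit is
\begin{eqnarray}\label{green}
\hat P_{ij}(x,s;x_0)&=&\delta_{ij}\frac{k_i}{2s}\left({\rm e}^{-k_i|x-x_0|}-{\rm e}^{-k_i(x+x_0)}\right)\nonumber\\
&&+\frac{k_j^2}{s}\hat U_{ij}(s)\,{\rm e}^{-k_ix_0-k_jx}\;.
\end{eqnarray}
We call this a {\it continuum limit}. Part A of the Appendix shows that the probability of finding the particle on side $j$ beyond any distance $x>0$ then converges at every fixed time. No expansion in small $s$ is involved.

\section{Random walk model with an arbitrary membrane\label{sec3}}

Let $\epsilon\Pi_j^\epsilon(t)$ be the probability that a walk started at $(j,1)$ makes no entry up to time $t$, so that $\hat\Pi^\epsilon_j=(1-\eta_j)/(\epsilon s)$. The probability that the particle is held by the membrane at time $t$ after the first entry is
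\begin{equation}\label{mass}
M_i^\epsilon(t)=1-\sum_j(U_{ij}^\epsilon*\Pi_j^\epsilon)(t)\geq0\;.
\end{equation}
This gives $\hat U^\epsilon_{ij}\leq\epsilon/(1-\eta_j)$, which stays bounded as $\epsilon\to0$. Thus every sequence of membranes has a subsequence with a continuum limit. Since $U^\epsilon_{ij}$ and $M^\epsilon_i$ are non--negative, in the limit
\begin{equation}\label{adm}
\hat U_{ij}\quad\mbox{and}\quad\hat M_i=\frac{1-k_1\hat U_{i1}-k_2\hat U_{i2}}{s}\quad\mbox{are CM},\qquad i,j=1,2\;.
\end{equation}

We now show that there is no other restriction. Given $U$ satisfying (\ref{adm}), we build a membrane whose release rates are tuned to reproduce it, in the spirit of the mimicking of one--time distributions in \cite{gy}.

The Bernstein function $k_j$ grows at most as $\sqrt s$, so $k_j/s$ is the transform of a non--increasing function $\Pi_j$, the tail of its L\'evy measure. By Eq. (\ref{eta}), $\int_0^t\Pi^\epsilon_j\to\int_0^t\Pi_j$ for all $t$. The integrands are monotone, so they converge almost everywhere. By Scheff\'e's lemma they converge in $L^1$ on bounded intervals.

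Condition (\ref{adm}) means that $U_{ij}\geq0$ and $\sum_jU_{ij}*\Pi_j\leq1$ almost everywhere. For an integer $n\geq2$ let
\begin{equation}\label{un}
u_{ij}(t)=(n-1)\,U_{ij}\big((t-1/n,t]\big)\;,\qquad 0\leq t\leq n\;,
\end{equation}
and $u_{ij}=0$ for $t>n$. This is a moving average of $U_{ij}$, multiplied by $1-1/n$ and cut off. It is bounded, and $\sum_ju_{ij}*\Pi_j\leq1-1/n$. The $L^1$ convergence therefore gives, for all sufficiently small $\epsilon$,
\begin{equation}\label{target}
Y_i(t)\equiv1-\sum_j(u_{ij}*\Pi_j^\epsilon)(t)\geq\frac1{2n}\;,\qquad 0\leq t\leq n\;.
\end{equation}

Let the membrane remember the side $i$ and the moment of the first entry. If it holds the particle at time $t\leq n$ after that moment, it releases it into side $j$ at the rate $u_{ij}(t)/[\epsilon Y_i(t)]$. It makes no releases after time $n$. For this membrane $U^\epsilon_{ij}(dt)=(M^\epsilon_iu_{ij}/Y_i)dt$, and on $[0,n]$ Eq. (\ref{mass}) becomes
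\begin{equation}
M_i^\epsilon=1-\sum_j\left(M_i^\epsilon u_{ij}/Y_i\right)*\Pi_j^\epsilon\;.
\end{equation}
This linear Volterra equation has a bounded kernel and hence a unique bounded solution. By Eq. (\ref{target}) the solution is $M_i^\epsilon=Y_i$, so $U^\epsilon_{ij}(dt)=u_{ij}(t)dt$ exactly. Finally, $\hat u_{ij}\to\hat U_{ij}$ as $n\to\infty$ by dominated convergence. Letting $n$ grow so slowly with $1/\epsilon$ that Eq. (\ref{target}) remains true, we arrive at the following statement.

\begin{result}\label{r1}
For any two media satisfying Eq. (\ref{k}), the continuum limits of random walks with a thin membrane are exactly the functions (\ref{green}) for which (\ref{adm}) holds.
\end{result}

\subsection{The case of boundary conditions with general kernels\label{sec3.1}}

Let $k_1=k_2=k$ and let the particle start on the left. In \cite{k20,kd} linear boundary conditions are written as $\hat P(0^+)=\hat\Phi\hat P(0^-)$ and $\hat J(0^+)=\hat\Xi\hat J(0^-)$, where $J$ is the flux. For the function (\ref{green}) they read $\hat U_{12}=\hat\Phi\hat U_{11}$ and $k\hat U_{12}=\hat\Xi(1-k\hat U_{11})$. By Result \ref{r1}, kernels with $\hat\Phi+\hat\Xi\neq0$ are generated by some membrane if and only if the three functions
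\begin{equation}\label{kern}
\frac{\hat\Xi}{k(\hat\Phi+\hat\Xi)}\;,\qquad\frac{\hat\Phi\hat\Xi}{k(\hat\Phi+\hat\Xi)}\;,\qquad\frac{\hat\Phi(1-\hat\Xi)}{s(\hat\Phi+\hat\Xi)}
\end{equation}
are CM.

If the flux is continuous, then $U_{11}+U_{12}=U_0$, where $\hat U_0=1/k$. By the Radon--Nikodym theorem the admissible measures are then
\begin{equation}
U_{12}(dt)=\theta(t)U_0(dt)\;,\qquad U_{11}(dt)=[1-\theta(t)]U_0(dt)\;,
\end{equation}
with an arbitrary measurable function $0\leq\theta\leq1$. Whatever the mechanism, the Green's function records only the fraction $\theta(t)$ of releases made to the right at time $t$ after the first contact. For normal diffusion this corresponds to the time--inhomogeneous skew Brownian motion \cite{em}.

\subsection{The case of a fractional boundary condition\label{sec3.2}}

Consider Eqs. (\ref{sub}) and (\ref{bc}) with continuous flux, $\lambda_1,\lambda_2>0$, and any order $0<\vartheta\leq1$. Then $k\hat U_{12}=\varphi$ and $k\hat U_{11}=1-\varphi$, where $\varphi=1/(1+\lambda_1+\lambda_2s^\vartheta)$ is CM. Thus only $\hat U_{11}$ needs to be tested. For $0<b<1$ the function
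\begin{equation}\label{frac}
s^{-b}(1-\varphi)=\left(\lambda_1s^{-b}+\lambda_2s^{\vartheta-b}\right)\varphi
\end{equation}
is the transform of
\begin{equation}
\frac{t^{b-1}}{1+\lambda_1}\left[\frac{\lambda_1}{\Gamma(b)}+E_{\vartheta,b}\left(-\frac{1+\lambda_1}{\lambda_2}t^\vartheta\right)\right]\;,
\end{equation}
where $E_{\vartheta,b}(z)=\sum_{n\geq0}z^n/\Gamma(\vartheta n+b)$ is the Mittag--Leffler function. Taking $b=\alpha/2$, we find that a membrane generating Eq. (\ref{bc}) exists if and only if
\begin{equation}
\lambda_1\geq\lambda_*\equiv-\Gamma(\alpha/2)\inf_{z>0}E_{\vartheta,\alpha/2}(-z)\;.
\end{equation}
For $\vartheta\leq b$ the function (\ref{frac}) is a product of CM functions. For $\vartheta>b$ and $\lambda_1=0$ it is positive but vanishes as $s\to0$, so it is not CM. Hence $\lambda_*>0$ exactly when $\vartheta>\alpha/2$. The order $\alpha/2$ found in \cite{tk,src} is the highest one in this range that is possible for all values of the coefficients.

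This obstruction is not visible in the sign of the Green's function. The second term of Eq. (\ref{green}) equals ${\rm e}^{-k(x+x_0)}$ multiplied by $(k/s)\varphi$ or by $(k/s)(1-\varphi)$. Using Eq. (\ref{frac}) with $b=1-\alpha/2$, we see that it is CM whenever $\vartheta\leq1-\alpha/2$. Therefore, for
\begin{equation}
\alpha/2<\vartheta\leq1-\alpha/2\;,\qquad 0<\lambda_1<\lambda_*\;,
\end{equation}
{\it the Green's function is non--negative and normalized, yet no thin membrane generates it}. The order $\vartheta=1/2$ is an example for every $\alpha<1$. The membrane would have to release particles at a negative rate.

\section{Random walk model with a renewal membrane\label{sec4}}

A {\it renewal membrane} draws the holding time and the side of release afresh at each entry. Let $\Psi_{ij}(dt)$ be the probability that a particle entering from side $i$ is released into side $j$ after a time in $dt$. It may depend on $\epsilon$ in any way, and $\sum_j\hat\Psi_{ij}\leq1$. Any network of internal sites with its own waiting times is of this kind.

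With $\eta={\rm diag}(\eta_1,\eta_2)$ we have $\hat N=\hat\Psi+\hat\Psi\eta\hat\Psi+\ldots$, which gives
\begin{equation}\label{H}
H^\epsilon\equiv\epsilon\eta+\eta\hat U^\epsilon\eta=(K^\epsilon+B^\epsilon)^{-1}\;,
\end{equation}
where $K^\epsilon=(\eta^{-1}-I)/\epsilon$ and $B^\epsilon=(I-\hat\Psi)/\epsilon$. Here $K^\epsilon\to K={\rm diag}(k_1,k_2)$, and $\hat U^\epsilon$ is bounded by Section \ref{sec3}. Since $(K+B^\epsilon)^{-1}=[I+H^\epsilon(K-K^\epsilon)]^{-1}H^\epsilon$, we get
\begin{equation}\label{approx}
\hat U^\epsilon-(K+B^\epsilon)^{-1}\longrightarrow0\;.
\end{equation}
Each $B^\epsilon$ has the form, familiar from Markov additive processes \cite{cinlar},
\begin{equation}\label{B}
B=\left(\begin{array}{cc}a_1&-c_1\\-c_2&a_2\end{array}\right),\quad a_i\ \mbox{Bernstein},\quad c_i\ \mbox{CM},\quad c_i\leq a_i\;.
\end{equation}
The Bernstein functions $h_i=a_i-c_i$ describe the retention of the particle. The entries of $B^\epsilon$ may diverge at unrelated rates. Part B of the Appendix goes through all the possibilities and shows that only the following limits occur.

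\begin{result}\label{r2}
The continuum limits of renewal membranes are exactly the following: the absorbing wall $\hat U=0$; the family
\begin{equation}\label{typeI}
\hat U=(K+B)^{-1}\;,
\end{equation}
with $B$ of the form (\ref{B}); and the family
\begin{equation}\label{typeII}
\hat U_{ij}=\frac{f_i\,p_j}{p_1k_1+p_2k_2+\beta}\;.
\end{equation}
In Eq. (\ref{typeII}), $p_1,p_2\geq0$ are constants with $p_1+p_2=1$, $\beta$ is a Bernstein function, the functions $f_i\leq1$ are CM, and $f_i\equiv1$ whenever $p_i>0$.
\end{result}

All these limits are attained. The absorbing wall has $\Psi=0$. For Eq. (\ref{typeI}) we take
\begin{equation}
\hat\Psi_{ii}=\frac1{1+\epsilon a_i}\;,\qquad\hat\Psi_{ij}=\frac{\epsilon c_i}{1+\epsilon a_i}\;,\quad j\neq i\;.
\end{equation}
These functions are CM, their row sums do not exceed one, and $B^\epsilon\to B$. For Eq. (\ref{typeII}) we take $\hat\Psi_{ij}=f_ip_j/(1+\epsilon\beta)$. Because $p_jf_j=p_j$, the series for $\hat N_{ij}$ sums to $f_ip_j/[\epsilon\beta+\sum_lp_l(1-\eta_l)]$, which gives the required limit.

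To write the boundary conditions, let $\hat\rho_j$ and $\hat J_j$ be the values at $x=0$ of $(s/k_j^2)\hat P_{ij}$ and of its $x$--derivative. Then $J_j$ is the flux into the membrane from side $j$, and
\begin{equation}
\hat\rho_j={\rm e}^{-k_ix_0}\hat U_{ij}\;,\qquad\hat J_j={\rm e}^{-k_ix_0}(\delta_{ij}-k_j\hat U_{ij})\;.
\end{equation}
For either starting side, the family (\ref{typeI}) satisfies
\begin{equation}\label{bcI}
\hat J_1=a_1\hat\rho_1-c_2\hat\rho_2\;,\qquad\hat J_2=a_2\hat\rho_2-c_1\hat\rho_1\;,
\end{equation}
and the family (\ref{typeII}) satisfies
\begin{equation}\label{bcII}
p_2\hat\rho_1=p_1\hat\rho_2\;,\qquad f_1\hat J_1+f_2\hat J_2=\beta(\hat\rho_1+\hat\rho_2)\;.
\end{equation}
For normal diffusion and $f_1=f_2=1$, conditions of the second kind describe the non--local sticky motions constructed in \cite{col,bd}.

\subsection{The case of continuous flux\label{sec4.1}}

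Suppose that $J_1+J_2=0$ for both starting sides. In Eq. (\ref{typeI}) the matrix $\hat U$ is invertible, so $a_i=c_i$. Since $a_i$ is non--decreasing and $c_i$ is non--increasing, both are constant. In Eq. (\ref{typeII}) the condition $\sum_jk_j\hat U_{ij}=1$ forces $f_i=1$ and $\beta=0$.

Both possibilities are realized by the stopping model, for which $\hat\Psi_{ii}=\tilde q_i$ and $\hat\Psi_{ij}=1-\tilde q_i$, $j\neq i$. The scaling $1-\tilde q_i=\epsilon/\tilde\gamma_i$ gives $a_i=c_i=1/\tilde\gamma_i$, and fixed $\tilde q_i$ give $p_1:p_2=(1-\tilde q_2):(1-\tilde q_1)$. Hence {\it every renewal membrane with continuous flux is equivalent to a stopping membrane, in any pair of media}. For normal diffusion the same two families were singled out in \cite{k20} by the Chapman--Kolmogorov equation.

\subsection{The case of the reflecting membrane\label{sec4.2}}

In the reflecting model of \cite{src}, a particle next to the membrane on side $i$ crosses with probability $(1-q_i)/2$ and otherwise moves away. We count the two adjacent sites as the interior of the membrane. A visit lasts at most two steps on average, so $h_i=O(\epsilon)$ and
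\begin{equation}
\hat\Psi_{12}=\frac{(1-q_1)(1+q_2)}{4-(1-q_1)(1-q_2)}+O(\epsilon^2)\;,
\end{equation}
with $\hat\Psi_{21}$ given by exchanging the indices. For $1-q_i=\epsilon/\gamma_i$ we get $c_i=1/(2\gamma_i)$. For fixed $q_i<1$, part B of the Appendix gives $p_1/p_2=\lim\hat\Psi_{21}/\hat\Psi_{12}$. In both regimes the limit is that of the stopping model with
\begin{equation}
1-\tilde q_i=\frac{1-q_i}{1+q_i}\;.
\end{equation}
This recovers the relation $\tilde\gamma_i=2\gamma_i$ of \cite{src}. It also covers $q_1=0$ or $q_2=0$, where the two models were reported in \cite{src} to be inequivalent. With $q_2=1-1/\gamma_2$ and $\tilde q_2=1-1/\tilde\gamma_2$, as used there for $q_1=0$, they agree away from the membrane when $\tilde\gamma_2=2\gamma_2-1$.

\section{Exact method of images\label{sec5}}

For identical media Eq. (\ref{green}) takes the form
\begin{equation}\label{R}
\hat P_{ij}=\delta_{ij}\hat P_0(x-x_0,s)+R_{ij}\hat P_0(x+x_0,s)\;,\qquad R=2k\hat U-I\;.
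\end{equation}
Moving a source away by a distance $y$ multiplies $\hat P_0$ by ${\rm e}^{-ky}$. A system of images is therefore a representation of $R$ as a Laplace transform {\it with respect to $k$}. This requires control of $R$ for complex $k$, which we obtain from detailed balance.

As in \cite{src}, let the system make steps of a Markov chain, separated by independent waiting times with one distribution $\omega$. We allow an arbitrary countable set of states $\sigma$ and transition probabilities $T(\sigma,\sigma')$, both depending on $\epsilon$. Each state has a position, which is either a site $(j,m)$ or the interior of the membrane. Many states may have the same position, so the membrane may change its conformation while the particle is away.

From every state at $(j,m)$ the particle moves to $(j,m+1)$ with probability $1/2$ and, if $m\geq2$, to $(j,m-1)$ with probability $1/2$. All other transitions take place among states in the interior, at $(1,1)$ and at $(2,1)$. We assume detailed balance,
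\begin{equation}\label{db}
\pi(\sigma)T(\sigma,\sigma')=\pi(\sigma')T(\sigma',\sigma)\;,\qquad\pi>0\;,
\end{equation}
with a finite total weight $w_j$ of the states at $(j,m)$. By Eq. (\ref{db}) this weight does not depend on $m$. We suppose that $w_1$ and $w_2$ have finite positive limits, denoted by the same letters; their ratio is the partition coefficient.

The initial state is drawn from $\pi$ conditioned on the initial position. Reversing the path shows that the probability of following a given $n$--step path of positions on side $i$, with no entry, and ending in the state $\sigma$ is $2^{-n}\pi(\sigma)/w_i$. The state at the first entry is thus independent of the earlier path, and the requirements of Section \ref{sec2} are met.

Suppose that the continuum limit exists for one choice of $\omega$. Part C of the Appendix shows that it then exists for every $\omega$ satisfying Eq. (\ref{k}), and that $R$ is a function of $k$ alone, determined by the chain. It also shows that this function is analytic for ${\rm Re}\,k>0$, where
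\begin{equation}\label{schur}
\sum_j\frac{w_i}{w_j}|R_{ij}(k)|^2\leq1\;.
\end{equation}
This is the counterpart of the contractivity of the scattering matrix for waves \cite{lp}.

Fix any length $\ell>0$. On every vertical line in the right half--plane the integral of $|1+\ell k|^{-2}$ is at most $\pi/\ell$. By the Paley--Wiener theorem \cite{rudin}, an analytic function with uniformly bounded $L^2$ norms on these lines is the Laplace transform of some $g\in L^2(0,\infty)$, and $2\pi\|g\|^2$ is the supremum of the squared norms. Thus
\begin{equation}\label{g}
R_{ij}(k)=(1+\ell k)\int_0^\infty g_{ij}(y){\rm e}^{-ky}dy\;.
\end{equation}
We insert this into Eq. (\ref{R}), use $k\hat P_0=\hat P_G$, and invert the transform. By Eq. (\ref{bounds}) and the Cauchy--Schwarz inequality, the integral over $y$ converges absolutely and is bounded and continuous in $t$. The inversion is therefore valid at every time.

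\begin{result}\label{r3}
For every continuum limit of the chains described above and every $\ell>0$ there are real functions $g_{ij}$, independent of time and of the waiting time distribution, such that for all $x,x_0,t>0$
\begin{eqnarray}\label{images}
P_{ij}(x,t;x_0)&=&\delta_{ij}P_0(x-x_0,t)\nonumber\\
&&+\int_0^\infty g_{ij}(y)\,[P_0+\ell P_G](x+x_0+y,t)\,dy\;,
\end{eqnarray}
and
\begin{equation}\label{norm}
\sum_j\frac{w_i}{w_j}\int_0^\infty g_{ij}^2(y)\,dy\leq\frac1{2\ell}\;.
\end{equation}
\end{result}

The compound source (\ref{two}) thus becomes exact when it is spread along the half--line behind the mirror point. The constant in Eq. (\ref{norm}) is optimal, since a reflecting wall has $g_{ij}=\delta_{ij}{\rm e}^{-y/\ell}/\ell$.

The result extends beyond independent waiting times. By Eq. (\ref{bounds}), the identity (\ref{images}) for normal diffusion can be averaged over any positive operational time independent of the motion. The same $g_{ij}$ therefore serve for ageing or correlated waiting times, scaled Brownian motion and fluctuating diffusivity, whenever these are described by such a clock acting on the whole system.

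\subsection{Examples\label{sec5.1}}

For the membranes of \cite{src}, $a_i=c_i=1/\tilde\gamma_i$. Eq. (\ref{typeI}) gives $R_{12}=1-R_{11}=2c_1/(k+c_1+c_2)$, so
\begin{equation}
P_{12}(x,t;x_0)=2c_1\int_0^\infty{\rm e}^{-(c_1+c_2)y}P_0(x+x_0+y,t)\,dy\;.
\end{equation}
Exponential lines of images are classical for the Robin condition \cite{cj} and are known for normal diffusion through such a membrane \cite{bra}. The first two Taylor coefficients of $R_{11}$ are $(c_2-c_1)/(c_1+c_2)$ and $2c_1/(c_1+c_2)^2$. These are the $\kappa_0$ and $\kappa_G$ of \cite{src}.

As a membrane with hidden states, take a gate which opens and closes at equal rates $Dr^2/2$. The normal diffusion solution of \cite{br3}, averaged over the initial state of the gate, has $R_{12}=\sqrt{k^2+r^2}/(\sqrt{k^2+r^2}+k)$. This equals $\frac12+(\sqrt{k^2+r^2}-k)^2/(2r^2)$, and hence
\begin{equation}
P_{12}=\frac12P_0(x+x_0,t)+\int_0^\infty\frac{{\cal J}_2(ry)}{y}P_0(x+x_0+y,t)\,dy\;,
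\end{equation}
where ${\cal J}_2$ is the Bessel function. The formula holds for every clock shared by the gate and the particle.

\subsection{The case without detailed balance\label{sec5.2}}

Let a particle entering from the left pass through a one--way chain of $n=\lfloor2L^2/\epsilon^2\rfloor$ interior states, $L>0$, and leave on the right. Let a particle entering from the right be returned at once. Then $\hat\Psi_{12}=\hat\omega^n\to{\rm e}^{-L^2k^2}$ and $\hat N_{12}=\hat\Psi_{12}/(1-\eta)$, so
\begin{equation}
R_{12}=2{\rm e}^{-L^2k^2}\;.
\end{equation}
The Laplace transform of a distribution on $[0,\infty)$ of at most exponential growth is analytic in a half--plane and polynomially bounded on its vertical lines. Here $|R_{12}|$ grows as $\exp[L^2({\rm Im}\,k)^2]$. No such system of sources and multipoles replaces this membrane, for any waiting time distribution.

\subsection{The range of validity of the two--term image\label{sec5.3}}

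The prescription (\ref{two}) amounts to $R_{11}=\kappa_0+\kappa_Gk$ and $R_{12}=1-\kappa_0-\kappa_Gk$, up to $o(k)$ as $s\to0$. Consider a membrane (\ref{typeI}) which is permeable in both directions, $c_1(0^+),c_2(0^+)>0$, and put $h=h_1+h_2$. Let the superscript $0$ refer to the membrane in which both $a_i$ and $c_i$ are replaced by the constant $c_i(0^+)$. By Section \ref{sec5.1}, $R^0$ has the two--term form.

All entries of $R^0-R=2k\hat U(B-B^0)\hat U^0$ are non--negative. The rows of $\hat U^0$ sum to $1/k$, and those of $B-B^0$ sum to $h_i$. With $d=\det B=a_2h_1+c_1h_2$ we obtain
\begin{equation}
\sum_j|R^0_{ij}-R_{ij}|=1-\sum_jR_{ij}=\frac{2(kh_i+d)}{k^2+k(a_1+a_2)+d}\;.
\end{equation}
As $s\to0$, this lies between two positive multiples of $h/(k+h)$. The two--term form has $\sum_jR_{ij}=1$ for any $\kappa_0$ and $\kappa_G$. It follows that:
\begin{enumerate}
\item the two--term image is correct if and only if $h=o(k^2)$;
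\item its leading term is correct if and only if $h=o(k)$;
\item if $h/k\to\infty$, then $R\to-I$, and to leading order the membrane acts as an absorbing wall.
\end{enumerate}
For Eq. (\ref{sub}) and $h\sim s^\nu$, the first two conditions are $\nu>\alpha$ and $\nu>\alpha/2$. The trapping studied in \cite{kd} belongs to the third regime. For normal diffusion, concavity of $h$ shows that the first condition holds only if $h\equiv0$.

\section{Final remarks\label{sec6}}

We have replaced particular membrane models by three classes of membranes, each defined by a physical property.
\begin{enumerate}
\item If the mechanism is arbitrary, the only constraints are that the mean release rates and the occupation of the membrane are non--negative. Eq. (\ref{kern}) turns this into a test for kernels which are postulated, or fitted to data as in \cite{kwl}. Checking that the Green's function is a probability density is not enough.
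\item If the membrane keeps no record of earlier visits, it is absorbing or obeys Eq. (\ref{bcI}) or (\ref{bcII}). If in addition the flux is continuous, the coefficients in these equations are constants. A continuous flux together with any other boundary condition is thus evidence that the membrane keeps such a record.
\item If the membrane obeys detailed balance and shares the clock of the medium, it can be replaced exactly by images. Once these are known for one kind of diffusion, they are known for all the others considered here.
\end{enumerate}

Our results concern Green's functions, not the laws of whole trajectories, and they assume nearest--neighbour jumps outside the membrane. We make no claim about L\'evy flights, fractional Brownian motion or quenched disorder.

\section*{Appendix}

\subsection*{A. Convergence at fixed times}

Let $X_t$ be the free lattice walk in medium $j$ started at $0$, and let $X^*_t$ be its running maximum. The probability $\Pr(X^*_t\geq m)$ is the distribution function of a passage time with transform $\eta_j^m\to{\rm e}^{-k_jx}$. The limiting distribution function $2\int_x^\infty P_0(y,t)dy$ is continuous in $t$, so the convergence is uniform in $t$.

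By the reflection principle, $\Pr(X_t^*\geq m)=\Pr(X_t\geq m)+\Pr(X_t\geq m+1)$. Together with symmetry, this shows that $\epsilon X_t$ converges in distribution to the density $P_0$. The first term of Eq. (\ref{lat}), summed over the sites beyond $m$, is the transform of $\delta_{ij}\Pr(m-m_0<X_t\leq m+m_0)$, and this probability therefore converges.

The reflection principle also gives
\begin{equation}
\mu^\epsilon(m,t)\equiv\frac1\epsilon\Pr(X_t^*=m)=\frac1\epsilon\Pr(X_t\in\{m,m+1\})\;.
\end{equation}
This is non--increasing in $m\geq0$, because it is so for each fixed number of steps. Hence $\mu^\epsilon$ lies between the backward and forward difference quotients of $-\Pr(X^*_t\geq m)$ over a fixed small distance. We let $\epsilon\to0$, then let this distance tend to zero, and use Eq. (\ref{bounds}). It follows that $\mu^\epsilon(m,t)\to2P_0(x,t)$ uniformly in $t$.

The second term of Eq. (\ref{lat}), summed over the sites beyond $m$, is the transform of $F^\epsilon*U^\epsilon_{ij}*\mu^\epsilon(m,\cdot)$, where $\hat F^\epsilon=\eta_i^{m_0}$. The measures $F^\epsilon*U_{ij}^\epsilon$ converge vaguely to $F*U_{ij}$, where $\hat F={\rm e}^{-k_ix_0}$. The function $t'\mapsto P_0(x,t-t')$, extended by zero for $t'>t$, is continuous with compact support in $[0,\infty)$. So the sum converges for every $t$ to $2F*U_{ij}*P_0(x,\cdot)$. The corresponding density is $2F*U_{ij}*P_G(x,\cdot)$. It is continuous in $t$, and its transform is the second term of Eq. (\ref{green}).

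\subsection*{B. The limits of renewal membranes}

Let $a_i$ and $c_i$ denote the entries of $B^\epsilon$. By Eq. (\ref{approx}), $\hat U$ is the limit of
\begin{equation}\label{adj}
\frac1\Delta\left(\begin{array}{cc}k_2+a_2&c_1\\c_2&k_1+a_1\end{array}\right),\qquad\Delta=k_1k_2+k_1a_2+k_2a_1+d\;,
\end{equation}
where $d=a_1a_2-c_1c_2=a_2h_1+c_1h_2$. We pass to subsequences freely. By the facts listed in Section \ref{sec2}, we may assume that each sequence of Bernstein functions either converges or tends to infinity for all $s$. If $a_i$ converges, we may assume that $c_i$ does. If $a_i\to\infty$, we may assume that the CM functions $c_i/a_i\leq1$ converge to some $f_i$.

{\it Both $a_i$ converge.} The form (\ref{B}) is preserved in the limit, and we obtain Eq. (\ref{typeI}).

{\it Exactly one diverges, say $a_1$.} We divide the matrix and $\Delta$ in Eq. (\ref{adj}) by $a_1$. In the limit $\hat U_{11}=\hat U_{21}=0$, $\hat U_{22}=1/(k_2+\beta)$ and $\hat U_{12}=f_1\hat U_{22}$, where $\beta=\lim a_2-f_1\lim c_2$. This function is non--negative and is a Bernstein function minus a CM function, so it is a Bernstein function. We obtain Eq. (\ref{typeII}) with $p_1=0$ and $p_2=1$.

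{\it Both diverge and $f_1f_2\not\equiv1$.} A CM function bounded by one which equals one at some $s>0$ is identically one. So $f_1f_2<1$ for all $s>0$. Since $\Delta\geq d$ and $d/(a_1a_2)\to1-f_1f_2$, all entries of Eq. (\ref{adj}) tend to zero.

{\it Both diverge and $f_1=f_2\equiv1$.} For $s\leq s'$ we have $c_i(s')\leq c_i(s)\leq a_i(s)\leq a_i(s')$, and the ratio of the outer terms tends to one. Thus $a_i(s)/a_i(1)\to1$ and $c_i(s)/a_i(1)\to1$ for every $s$. Put $Z=a_1(1)+a_2(1)$, and let $a_2(1)/Z\to p_1$ and $a_1(1)/Z\to p_2$. Both terms of $d$ are non--negative, so
\begin{equation}
\frac dZ=[1+o(1)]\,\beta^\epsilon\;,\qquad\beta^\epsilon=\frac{a_2(1)h_1+a_1(1)h_2}{Z}\;,
\end{equation}
and $\beta^\epsilon$ is a Bernstein function. We divide the matrix and $\Delta$ in Eq. (\ref{adj}) by $Z$. If $\beta^\epsilon\to\infty$, the limit is zero. If $\beta^\epsilon\to\beta$, it is Eq. (\ref{typeII}) with $f_1=f_2=1$.

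\subsection*{C. The bound on the matrix $R$}

By Eq. (\ref{db}), $T$ is a self--adjoint contraction on $\ell^2(\pi)$. Scalar products are taken antilinear in the first argument. Let $e_{j,m}$ be the indicator of the position $(j,m)$ divided by $\sqrt{w_j}$. These vectors are orthonormal, and $2Te_{j,m}=e_{j,m-1}+e_{j,m+1}$ for $m\geq2$.

Treat $k$ as a complex variable with ${\rm Re}\,k>0$, and put $\zeta=1+\epsilon^2k^2/2$. Then $\zeta\notin(-\infty,1]$, so the $2\times2$ matrix
\begin{equation}
V^\epsilon_{ij}(k)=\frac{\epsilon k}{2}\left\langle e_{i,1},(\zeta-T)^{-1}e_{j,1}\right\rangle
\end{equation}
is analytic in $k$. It does not involve $\omega$. Let $\eta$ be the root of $\eta+1/\eta=2\zeta$ with $|\eta|<1$.

For a complex vector $\xi=(\xi_1,\xi_2)$ put $\psi=(\zeta-T)^{-1}\sum_j\xi_je_{j,1}$, and let $\psi_m$ be the vector with components $\psi_{m,j}=\langle e_{j,m},\psi\rangle$. For $m\geq2$ we have $2\zeta\psi_m=\psi_{m-1}+\psi_{m+1}$. Square summability gives $\psi_m=\eta^{m-1}\psi_1$. Moreover,
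\begin{eqnarray}
\langle\psi_1,\xi\rangle=\langle\psi,(\zeta-T)\psi\rangle=(\zeta-1)\|\psi\|^2+{\cal E}\;,\label{energy}\\
{\cal E}=\frac12\sum_{\sigma,\sigma'}\pi(\sigma)T(\sigma,\sigma')|\psi(\sigma)-\psi(\sigma')|^2\;.
\end{eqnarray}

Bessel's inequality gives $\|\psi\|^2=S+A$, where $S=|\psi_1|^2/(1-|\eta|^2)$ and $A\geq0$. In ${\cal E}$, the transitions from $(j,m)$ to $(j,m+1)$ have total weight $w_j/2$, and both marginals of this weight are proportional to $\pi$. By the Cauchy--Schwarz inequality, these transitions and their reversals contribute at least $|\psi_{m,j}-\psi_{m+1,j}|^2/2$. Hence ${\cal E}=|1-\eta|^2S/2+A'$ with $A'\geq0$. Since $\zeta-1=(1-\eta)^2/(2\eta)$, we have
\begin{equation}
\zeta-1+\frac{|1-\eta|^2}2=\frac{(1-\eta)(1-|\eta|^2)}{2\eta}\;,
\end{equation}
and Eq. (\ref{energy}) becomes
\begin{equation}
\langle\psi_1,\xi\rangle=\frac{1-\eta}{2\eta}|\psi_1|^2+\frac{\epsilon^2k^2}2A+A'\;.
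\end{equation}
We multiply by $\epsilon\bar k/2$ and take real parts. The last two terms then give non--negative contributions. Because $V^\epsilon\xi=\epsilon k\psi_1/2$, we find
\begin{equation}\label{pass}
{\rm Re}\,\langle V^\epsilon\xi,\xi\rangle\geq\chi\,|V^\epsilon\xi|^2\;,\qquad\chi={\rm Re}\,\frac{1-\eta}{\epsilon k\eta}\;.
\end{equation}

From $(1-\eta)^2=\epsilon^2k^2\eta$ and ${\rm Re}(1-\eta)>0$ it follows that $\chi\to1$ uniformly on compact subsets of the half--plane. On such subsets Eq. (\ref{pass}) gives $\|V^\epsilon\|\leq1/\chi$ for small $\epsilon$. By Montel's theorem, every subsequence of $V^\epsilon$ has a locally uniformly convergent subsequence. Any limit $V$ is analytic and satisfies
\begin{equation}\label{contr}
|(2V-I)\xi|^2=|\xi|^2-4\,{\rm Re}\langle V\xi,\xi\rangle+4|V\xi|^2\leq|\xi|^2\;.
\end{equation}

It remains to identify $V$. Choose $\zeta=1/\hat\omega(s)$. Then $\eta$ agrees with Eq. (\ref{eta}), and the corresponding real $k$ tends to $k(s)$. Expanding the resolvent in powers of $\hat\omega$ and comparing with Eq. (\ref{lat}) at $m=m_0=1$, we get
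\begin{equation}
V_{ij}^\epsilon=k\sqrt{\frac{w_i}{w_j}}\left(\epsilon\eta\,\delta_{ij}+\eta^2\hat U^\epsilon_{ij}\right)\;.
\end{equation}
As $s$ varies, $k(s)$ covers $(0,\infty)$. Convergence of $\hat U^\epsilon$ for one $\omega$ thus fixes $V$ on the positive axis, and hence everywhere. So $V^\epsilon$ itself converges locally uniformly, and $\hat U^\epsilon$ converges for every $\omega$ satisfying Eq. (\ref{k}). In the limit $\sqrt{w_i/w_j}\,R_{ij}=(2V-I)_{ij}$. By Eq. (\ref{contr}) each row of this matrix has norm at most one, which is Eq. (\ref{schur}).

\section*{References}

\begin{thebibliography}{99}
\bibitem{mk} Metzler R and Klafter J 2000 {\it Phys. Rep.} {\bf 339} 1
\bibitem{tk} Koszto{\l}owicz T 2015 {\it Phys. Rev.} E {\bf 91} 022102
\bibitem{src} Koszto{\l}owicz T 2015 Subdiffusive random walk in a membrane system. The generalized method of images approach, arXiv:1505.05199
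\bibitem{k17} Koszto{\l}owicz T 2017 {\it Int. J. Heat Mass Transfer} {\bf 111} 1322
\bibitem{k19} Koszto{\l}owicz T 2019 {\it Phys. Rev.} E {\bf 99} 022127
\bibitem{lejay} Lejay A 2016 {\it Ann. Appl. Probab.} {\bf 26} 1727
\bibitem{efs} Erhard D, Franco T and da Silva D S 2021 {\it Ann. Appl. Probab.} {\bf 31} 99
\bibitem{hs} Harrison J M and Shepp L A 1981 {\it Ann. Probab.} {\bf 9} 309
\bibitem{pil} Pilipenko A 2026 Functional limit theorems for perturbed random walks, arXiv:2609.17262
\bibitem{efm} Erhard D, Franco T and Muricy W 2025 The most general Brownian motion on the line and on two closed half-lines, arXiv:2512.18874
\bibitem{kd} Koszto{\l}owicz T and Dutkiewicz A 2021 Boundary conditions at a thin membrane for normal diffusion equation which generate subdiffusion, arXiv:2101.06287
\bibitem{col} Colantoni F 2023 Non-local skew and non-local sticky Brownian motions, arXiv:2310.15034
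\bibitem{bd} Bonaccorsi S and D'Ovidio M 2024 {\it Fract. Calc. Appl. Anal.} {\bf 27} 2859
\bibitem{br1} Bressloff P C 2022 A probabilistic model of diffusion through a semi-permeable barrier, arXiv:2209.09176
\bibitem{br2} Bressloff P C 2022 Renewal equations for single-particle diffusion through a semipermeable interface, arXiv:2211.12460
\bibitem{br3} Bressloff P C 2026 Renewal theory for Brownian motion across a stochastically gated interface, arXiv:2601.13414
\bibitem{k20} Koszto{\l}owicz T 2019 Boundary conditions at a thin membrane that generate non--Markovian normal diffusion, arXiv:1910.02410
\bibitem{ssv} Schilling R L, Song R and Vondra\v{c}ek Z 2012 {\it Bernstein Functions} 2nd edn (Berlin: De Gruyter) chapters 1 and 3
\bibitem{feller} Feller W 1971 {\it An Introduction to Probability Theory and Its Applications} vol 2 (New York: Wiley) chapter XIII
\bibitem{ms} Meerschaert M M and Scheffler H-P 2008 {\it Stoch. Process. Appl.} {\bf 118} 1606
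\bibitem{gy} Gy\"ongy I 1986 {\it Probab. Theory Relat. Fields} {\bf 71} 501
\bibitem{em} \'Etor\'e P and Martinez M 2011 On the existence of a time inhomogeneous skew Brownian motion and some related laws, arXiv:1107.2282
\bibitem{cinlar} \c{C}inlar E 1972 {\it Z. Wahrscheinlichkeitstheorie verw. Geb.} {\bf 24} 85
\bibitem{lp} Lax P D and Phillips R S 1967 {\it Scattering Theory} (New York: Academic)
\bibitem{rudin} Rudin W 1987 {\it Real and Complex Analysis} 3rd edn (New York: McGraw-Hill) Theorem 19.2
\bibitem{cj} Carslaw H S and Jaeger J C 1959 {\it Conduction of Heat in Solids} 2nd edn (Oxford: Clarendon)
\bibitem{bra} Bobrowski A and Ratajczyk E 2023 On pairs of complementary transmission conditions and on approximation of skew Brownian motion by snapping-out Brownian motions, arXiv:2303.10041
\bibitem{kwl} Koszto{\l}owicz T, W\c{a}sik S and Lewandowska K D 2017 {\it Phys. Rev.} E {\bf 96} 010101(R)
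\end{thebibliography}

\end{document}
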